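\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\bm a}
\newcommand{\bc}{\bm c}
\newcommand{\be}{\bm e}
\newcommand{\bp}{\bm p}
\newcommand{\br}{\bm r}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\poly}{\mathrm{poly}}

\title{Succinct population protocols for existential Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every quantifier-free Presburger formula is computed by a population protocol of polynomial size. For formulas with quantifiers, the known translations go through quantifier elimination. They are exponential for one quantifier block and triply exponential in general. We show that every existential formula has a protocol with polynomially many states and leaders, which can be constructed in polynomial time. This marks the limit of succinctness in two respects: (i)~without leaders, exponentially many states are necessary, and (ii)~the result does not extend to two quantifier blocks unless $\mathsf{PSPACE}=\mathsf{EXP}$. If only large populations matter, then one leader and polynomially many states suffice for any fixed number of blocks, and the worst-case protocol size for arbitrary formulas of size $n$ is $2^{\Theta(n)}$. The construction builds on the affine witnesses for parametric integer programs of Haase, Krishna, Madnani, Mishra, and Zetzsche.
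\end{abstract}

\section{Introduction}

In a population protocol, anonymous finite-state agents meet in pairs and must eventually agree on a property of their initial distribution~\cite{AADFP}. The properties computable in this way are exactly those definable in Presburger arithmetic~\cite{AAER}. The \emph{state complexity} problem asks how large a protocol must be in terms of the formula. Following work of Blondin, Esparza, and Jaax~\cite{BEJ} on systems of inequalities, Blondin, Esparza, Genest, Helfrich, and Jaax~\cite{BEGHJ} proved that polynomially many states suffice for all quantifier-free formulas. Later work added guarantees on speed, again for quantifier-free formulas~\cite{CGHE,GGS}. It is also shown in~\cite{BEGHJ} that no translation of arbitrary formulas runs in polynomial time. This leaves open how large protocols have to be once quantifiers are allowed. To our knowledge, the best upper bounds so far come from eliminating the quantifiers first. They are exponential for existential formulas~\cite{HKMMZ,CMS}, doubly exponential for a fixed number of blocks~\cite{RL,Wei}, and triply exponential in general~\cite{Opp}. The lower bounds for threshold predicates~\cite{CEL,Ler} exclude polynomial size for arbitrary formulas, but give no superpolynomial bound for any fixed number of blocks.

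We prove that existential formulas have protocols of polynomial size if leaders are allowed, and that they do not otherwise. The difficulty is that an existential formula can stand for exponentially many linear inequalities. A small protocol cannot test them all in parallel. Testing them in turn is problematic too: agents cannot detect that a state is empty, so they never know that the traces of an earlier test are gone. Our starting point is the theorem of Haase, Krishna, Madnani, Mishra, and Zetzsche~\cite{HKMMZ} that a feasible integer program has a solution which is an affine function of the right-hand side, with coefficients of polynomial bit length. It implies that every input lies in a linear set on which the formula is constant and whose \emph{directions} have polynomially many bits, although its offset and step length may be doubly exponential. We store the large numbers in counters in the style of Lipton~\cite{Lip}. The directions are spelled out, bit by bit, by the set of occupied states. Linear invariants then guarantee that either the input lies in the linear set currently under consideration, or some single agent shows that the search must go on.

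\section{Preliminaries}

We write $\norm{\cdot}$ for the largest absolute value of an entry of a vector or matrix, $|\bx|$ for the sum of the entries of $\bx\in\N^d$, and $\be_i$ for the $i$-th unit vector. Intervals consist of integers, and logarithms are binary.

\paragraph{Presburger arithmetic}
Atoms are linear inequalities and congruences with constant moduli. Formulas are in prenex form, and quantifiers range over $\Z$. The size $|\varphi|$ counts symbols, with one symbol per variable occurrence and numbers in binary. A \emph{block} is a maximal sequence of quantifiers of the same kind. Formulas with prefix $\exists^*$ are \emph{existential}, and those with prefix $\exists^*\forall^*$ form the class $\Sigma_2$.

\paragraph{Population protocols}
A \emph{protocol} has a finite set $Q$ of states, a set of transitions $(p,q)\to(p',q')$, input states $\iota_1,\dots,\iota_d$, a multiset $L\in\N^Q$ of \emph{leaders}, and an output bit for each state. Its \emph{size} is $|Q|+|L|$, and it is \emph{leaderless} if $L=\bm 0$. A configuration is a multiset $C\in\N^Q$ of agents. A transition replaces two agents in states $p,q$ by two agents in states $p',q'$. On input $\bx\in\N^d$, the initial configuration is $L+\sum_jx_j\be_{\iota_j}$. As usual, initial configurations with fewer than two agents are ignored.

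A configuration is \emph{$\beta$-stable} if, in every configuration reachable from it, all agents have output $\beta$. The protocol \emph{outputs $\beta$ on $\bx$} if every configuration reachable from the initial one can reach a $\beta$-stable configuration. Since only finitely many configurations are reachable, this agrees with the usual definition by fair executions. The protocol \emph{computes} $\varphi$ if it outputs the truth value of $\varphi(\bx)$ on all $\bx\in\N^d$. It computes $\varphi$ \emph{on large inputs} if it does so with finitely many exceptions.

\paragraph{Affine witnesses}
We use the following results of~\cite[Sec.~4]{HKMMZ}.

\begin{proposition}\label{affine}
Let $A$ be an integer matrix with $m$ columns whose subdeterminants have absolute value at most $\Delta\ge1$.
\begin{enumerate}
\item[(i)] The cone $\{\by\in\R^m\mid A\by\le\bm0\}$ is generated by integer vectors of norm at most $\Delta$.
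\item[(ii)] If $\bm b$ is integral and $A\by\le\bm b$ has an integer solution, then it has an integer solution $(E\bm b+\bm f)/\delta$, where $\delta\in[1,\Delta]$, the integer matrix $E$ has at most $m$ nonzero columns and $\norm E\le\Delta$, and the integer vector $\bm f$ satisfies $\norm{\bm f}\le m\Delta^2$.
\end{enumerate}
\end{proposition}

Part~(i) is classical. Part~(ii) is \cite[Prop.~4.1]{HKMMZ} in the form delivered by its proof. Cramer's rule, applied to a minimal face, gives a rational solution $E\bm b/\delta$ that involves at most $m$ entries of $\bm b$. By the proximity argument of Cook, Gerards, Schrijver, and Tardos~\cite{CGST}, an integer solution lies within distance $m\Delta$ of it.

\section{Main results}

Our main result extends the polynomial bound from quantifier-free to existential formulas.

\begin{theorem}\label{main}
Given an existential formula, or a Boolean combination of existential formulas, one can construct in polynomial time a protocol of polynomial size that computes it.
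\end{theorem}

A single leader suffices if the number of agents exceeds a polynomial threshold. The theorem concerns size only, and we prove no bound on the time to convergence.

Many descriptions of semilinear sets translate into existential formulas in polynomial time. This is immediate for sets given by bases and periods, and it holds for Parikh images of context-free grammars by~\cite{VSS}.

\begin{corollary}
Semilinear sets given by bases and periods in binary, and Parikh images of context-free grammars, are computed by protocols of polynomial size.
\end{corollary}

\paragraph{Leaders}
Quantifier-free formulas need no leaders~\cite{BEGHJ}. Doubly exponential thresholds were first obtained with leaders~\cite{BEJ}, and Czerner~\cite{Cze} later obtained them without. For existential formulas, in contrast, leaders make an exponential difference.

\begin{theorem}\label{leaderless}
There are existential formulas $\varphi_n(x)$ of size $O(n)$ such that every leaderless protocol computing $\varphi_n$, even just on large inputs, has $\Omega(2^n)$ states.
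\end{theorem}

Thus the exponential blowup incurred by combining \cite{HKMMZ} with \cite{BEGHJ} is unavoidable for leaderless protocols.

\paragraph{Quantifier alternation}
With leaders, the boundary lies between one and two blocks.

\begin{theorem}\label{sigmatwo}
If all $\Sigma_2$-formulas are computed by protocols of polynomial size, then $\mathsf{PSPACE}=\mathsf{EXP}$.
\end{theorem}

The reason is that a small population has too little memory to evaluate the formula. On large inputs this obstacle disappears.

\begin{theorem}\label{blocks}
Let $\varphi$ have $k\ge1$ blocks, of lengths $m_1,\dots,m_k$, and put $n=|\varphi|\prod_{i}(14m_i)$. Then $\varphi$ is computed on large inputs by a protocol with one leader and $\poly(n)$ states. It is computed on all inputs by a protocol of size $2^{O(n)}$.
\end{theorem}

Here $n\le|\varphi|^{O(k)}$ and also $n\le 2^{O(|\varphi|)}$. For a fixed number $k\ge2$ of blocks, and for arbitrary formulas, we therefore save two exponentials on large inputs and one exponential on all inputs. For arbitrary formulas, the bound on large inputs is optimal.

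\begin{theorem}\label{full}
There are formulas $\psi_n(x)$ of size $O(n)$ such that every protocol computing $\psi_n$ on large inputs has size $2^{\Omega(n)}$.
\end{theorem}

\section{From formulas to protocols}

This section proves Theorems~\ref{main} and~\ref{blocks}. For $H\ge2$ and $\bx,\bx'\in\Z^d$, write $\bx\approx_H\bx'$ if
\begin{itemize}
\item $\bx\equiv\bx'\pmod{H!}$, and
\item for every $\ba\in[-H,H]^d$, the numbers $\ba^\top\bx$ and $\ba^\top\bx'$ are equal, or both at least $H!$, or both at most $-H!$.
\end{itemize}
A set is \emph{$H$-uniform} if it is a union of classes of $\approx_H$. Such sets are closed under Boolean operations and are $H'$-uniform for all $H'\ge H$. Equivalences of this kind go back to Ferrante and Rackoff~\cite{FeR}. What matters here is that the coefficients are exponentially smaller than the thresholds and the modulus.

\begin{proposition}\label{compile}
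Let $H=2^n\ge\max(d,8)$ and let $S\subseteq\Z^d$ be $H$-uniform. Suppose a deterministic Turing machine $\mathcal T$ decides whether $\bx\in\N^d$, given in binary, belongs to $S$, using at most $\ell\log(2+|\bx|)$ cells. Then a protocol computing membership in $S$ can be constructed with size and construction time polynomial in $n,d,\ell,|\mathcal T|$. A variant with one leader is correct whenever $|\bx|$ exceeds a polynomial in these parameters.
\end{proposition}

We first deduce the theorems from this proposition. Affine witnesses show that a block of quantifiers increases $\log H$ only by a factor linear in the length of the block.

\begin{lemma}\label{project}
Let $S\subseteq\Z^{d+m}$ be $H$-uniform, where $m\ge1$ and $H\ge d+m$. Put $H'=H^{14m}$. Then $\{\bx\mid\exists\by\colon(\bx,\by)\in S\}$ is $H'$-uniform, and each of its elements $\bx$ has a witness $\by$ with $\norm\by+1\le H'!\,(\norm\bx+1)$.
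\end{lemma}

\begin{proof}
Let $M=H!$, $(\bx,\by)\in S$, and $\bx'\approx_{H'}\bx$. The $\approx_H$-class of $(\bx,\by)$ is contained in $S$. It is described by residues $\bx_0,\by_0$ with entries in $[0,M-1]$ and by a system $A\by\le B\bx+\bc$ with $\norm A,\norm B\le H$ and $\norm\bc\le M$. Substituting $\bx=\bx_0+M\bm\xi$ and $\by=\by_0+M\bm\eta$, dividing by $M$, and rounding down gives the equivalent system
\begin{equation}\label{system}
A\bm\eta\le B\bm\xi+\bc',\qquad \norm{\bc'}\le1+(d+m)H\le2H^2 .
\end{equation}
Apply Proposition~\ref{affine}(ii) with $\Delta=H^{2m}$. It provides $E,\bm f,\delta$ such that
\[ g(\bm\xi)=\bigl(E(B\bm\xi+\bc')+\bm f\bigr)/\delta \]
is an integer solution of~\eqref{system}. We show that the same affine map works for $\bm\xi'=(\bx'-\bx_0)/M$.

The number $M\delta$ divides $H!\,\Delta!$, hence $(H+\Delta)!$, hence $H'!$. So $\bm\xi'$ is integral and congruent to $\bm\xi$ modulo $\delta$, and $g(\bm\xi')$ is integral. It solves~\eqref{system} for $\bm\xi'$ exactly if
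\[ (AEB-\delta B)\,\bm\xi'\le\delta\bc'-A(E\bc'+\bm f). \]
The matrix $AE$ has norm at most $mH\Delta$ and at most $m$ nonzero columns. Consequently, all coefficients and constants of this system have absolute value at most $W=5H^5\Delta^2\le H^{4m+8}$. In terms of $\bx'$, each row reads $\ba^\top\bx'\le\gamma$ with $\norm\ba\le W\le H'$ and
\[ |\gamma|\le(d+1)WM<H'M\le H'!\,. \]
Such an inequality does not distinguish $\bx'$ from $\bx$, and it holds for $\bx$. Hence $(\bx',\by_0+Mg(\bm\xi'))\in S$.

Finally, $\norm{g(\bm\xi)}\le H^3\Delta\norm{\bm\xi}+2H^3\Delta+H\Delta^2$ and $M\norm{\bm\xi}\le\norm\bx+M$. So the witness $\by_0+Mg(\bm\xi)$ has norm at most $W(\norm\bx+M)<H'!\,(\norm\bx+1)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{main}}
Let $\varphi$ be existential. Its quantifier-free part defines a $2^{|\varphi|}$-uniform set, so by Lemma~\ref{project} the set defined by $\varphi$ is $2^n$-uniform for $n=14|\varphi|^2$.

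To evaluate $\varphi$, first remove the congruences by introducing existential variables for quotients and remainders. If $\bx$ has a witness, then the truth values of the atoms at that witness determine a system of inequalities, all of whose integer solutions are witnesses. By Proposition~\ref{affine}(ii), one of them has norm at most $2^{\poly(|\varphi|)}(1+|\bx|)$. Exhaustive search thus takes space $\poly(|\varphi|)\log(2+|\bx|)$, and Proposition~\ref{compile} applies. Uniformity and the space bound both carry over to Boolean combinations. \qed

\paragraph{Proof of Theorem~\ref{blocks}}
Apply Lemma~\ref{project} to each block, starting with the innermost one and taking complements for universal blocks. The set $S$ defined by $\varphi$ is then $H$-uniform for $H=2^n$. By the bound on witnesses, the truth value at $\bx\in\N^d$ does not change if the $i$-th block from the outside is restricted to vectors of norm less than $(H!)^i(|\bx|+1)$. Hence $S$ is decidable in space
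\[ \poly(|\varphi|)\cdot\bigl(\log H!+\log(2+|\bx|)\bigr) \]
by a machine of size $\poly(n)$. Proposition~\ref{compile} with $\ell=2^{O(n)}$ gives the statement on all inputs.

For large inputs, intersect $S$ with the $H$-uniform set defined by $x_1+\dots+x_d\ge H!$. This condition is tested in space $\poly(n)\log(2+|\bx|)$ by multiplying out the factorial and stopping as soon as the product exceeds $|\bx|$. When it holds, the space bound displayed above is $\poly(|\varphi|)\log(2+|\bx|)$. So we may take $\ell=\poly(n)$ and use the variant with one leader. \qed

\subsection{Storing a linear set in a population}

\subsubsection{Token machines}

We describe our protocols in an intermediate model, related to the population programs of~\cite{Cze}. A \emph{token machine} is a nondeterministic Turing machine with a one-way infinite binary tape, initially blank, an output flag in its finite control, and finitely many counters that hold \emph{tokens}. Initially, the counters $u_1,\dots,u_d$ hold $\bx$ and all others are empty. There are two counter instructions:
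\begin{itemize}
\item $\mathsf{put}(z)$ adds a token to $z$.
\item $\mathsf{take}(z)$ branches on success or failure. It may succeed if $z>0$, and then removes a token from $z$. It may \emph{always} fail, and then changes no counter.
\end{itemize}
In particular, there is no zero test. The machine \emph{outputs $\beta$ on $\bx$} if every reachable configuration can reach one from which the flag stays $\beta$ on all continuations.

The next lemma uses Lipton's construction~\cite{Lip}, with tests that undo unsuccessful attempts as in~\cite{Cze}. We allocate the memory on demand, so that the simulation works for every population size.

\begin{lemma}\label{simulate}
Suppose that on every input $\bx$, the token machine $\mathcal M$ never holds more than $2|\bx|$ tokens and stays within the first $\ell\cdot\min(\log(2+|\bx|),2^n)$ cells. Then one can construct a protocol that outputs $\beta$ on $\bx$ whenever $\mathcal M$ does. Its size and construction time are polynomial in $|\mathcal M|,\ell,n$. One leader suffices for inputs with $|\bx|$ above a polynomial in these parameters.
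\end{lemma}

\begin{proof}
We first replace the tape by counters, and then distribute the tokens among agents. Call a subroutine \emph{reliable} if it has the specified effect whenever it returns, and if it can still return from every point of every execution.

\emph{Registers.} Let $N_j=2^{2^j}$ for $j\in[0,n]$. A \emph{register of level $j$} is a pair of counters $v,\bar v$ with $v+\bar v=N_j-1$. To increment a register that is not full, repeat $\mathsf{take}(\bar v)$ until it succeeds and then do $\mathsf{put}(v)$. Decrementing is symmetric. On each level $j$, two registers are reserved as the digits of a number $w_j\in[0,N_j^2-1]=[0,N_{j+1}-1]$, which is zero when not in use.

We define a reliable test for $v=0$ by induction on the level. Exchanging $v$ and $\bar v$ gives a test for being full. The test on level $j$ repeats the following round.
\begin{enumerate}
\item Try $\mathsf{take}(v)$. On success, put the token back and return ``no''.
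\item Take tokens from $\bar v$ until an attempt fails or $N_j-1$ tokens have been taken. Put all of them back. If there were $N_j-1$, return ``yes''.
\end{enumerate}
On level $0$, step~2 concerns a single token. On level $j>0$, the tokens are counted up and down in $w_{j-1}$, which needs only tests of level $j-1$. Both answers are correct and leave the register unchanged. By induction, the current round can always be finished. The next round returns if every attempt that can succeed does so. Hence the test is reliable.

We keep one copy of the test for each register counter. At most one call per level is active at a time. The caller puts a token on a counter associated with the call site. To return, the test tries to take a token from the call-site counters of its level until it succeeds. The code therefore has polynomial size, and return addresses occupy at most $n+1$ tokens.

\emph{The tape.} Divide the tape into $4\ell$ segments of length $1$, followed by $4\ell$ segments of length $2$, and so on up to length $2^n$. A segment of length $2^j$ is stored as a binary number in a register of level $j$. The finite control knows which segment contains the head, and a further register of that level holds $2^t$, where $t$ is the position within the segment. Reading the scanned bit amounts to a division, writing to an addition or subtraction, and moving to doubling or halving with detection of overflow. All of these are fixed programs over increments, decrements, tests, and a constant number of scratch registers of level $j$. Thus $g=4\ell+O(1)$ registers per level suffice.

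Level $0$ is initialised at the start. Level $j>0$ is initialised when the head first enters one of its segments: for each of its registers, we put $N_j-1$ tokens on $\bar v$, counting with $w_{j-1}$. At that time, the head has passed all segments of level $j-1$. So $4\ell\,2^{j-1}\le\ell\log(2+|\bx|)$, which means $N_j^2\le2+|\bx|$. As $N_0+\dots+N_j\le2N_j$, the registers never hold more than
\[ 2g\sqrt{2+|\bx|}\le g^2+2+|\bx| \]
tokens. We obtain a tapeless machine that never holds more than $3|\bx|+h$ tokens, where $h=g^2+n+3$. It simulates each step of $\mathcal M$ by a reliable subroutine, offers the same choices as $\mathcal M$, and changes the flag only when $\mathcal M$ does. So it outputs $\beta$ whenever $\mathcal M$ does.

\emph{The agents.} One leader, the controller, stores the control state of the tapeless machine. Every other agent stores an output bit and a bag of at most three tokens, which takes polynomially many states. An agent in input state $\iota_j$ holds one token of $u_j$, and there are $h$ further leaders with empty bags. When the controller meets an agent, it may execute its next instruction, using that agent's bag for a $\mathsf{put}$ or a successful $\mathsf{take}$. It may also do nothing. In either case, the agent then copies the flag.

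By the bound on tokens, some bag has room whenever a $\mathsf{put}$ is due. Thus every machine step can be performed, and every interaction performs at most one machine step. Once the flag can no longer change, the controller can visit all agents, and the resulting configuration is stable. If $|\bx|\ge h$, bags of size four make the $h$ further leaders unnecessary.
\end{proof}

\subsubsection{Proof of Proposition~\ref{compile}}

For the rest of this section, let
\[ M=H!,\qquad P=(dH)^d,\qquad R=2dPM,\qquad \kappa=\lfloor\log P\rfloor+1. \]
A \emph{direction of type $i\in[1,d]$} is a vector $\bp$ with $\bp-\be_i\in[0,2^\kappa-1]^d$. Note that $\kappa$ is polynomial in $n$ and $d$, and that $\norm{M\bp}\le R$. A \emph{certificate} consists of a vector $\br\in[0,R]^d$, a set $J\subseteq[1,d]$, and a direction $\bp_i$ of type $i$ for each $i\in J$, such that for all $\ba\in[-H,H]^d$,
\begin{equation}\label{cert}
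\text{if }\ba^\top\bp_i>0\text{ for some }i\in J,\text{ then }\ba^\top\br\ge M\text{ and }\ba^\top\bp_i\ge0\text{ for all }i\in J.
\end{equation}
It \emph{covers} the vectors $\br+M\sum_{i\in J}\lambda_i\bp_i$ with $\lambda_i\in\N$.

\begin{lemma}\label{cover}
If a certificate with offset $\br$ covers $\bx$, then $\bx\approx_H\br$. Every $\bx\in\N^d$ is covered by some certificate.
\end{lemma}

\begin{proof}
A covered vector $\bx$ is congruent to $\br$ modulo $M$. If $\ba^\top\bp_i=0$ for all $i\in J$, then $\ba^\top\bx=\ba^\top\br$. Otherwise, after replacing $\ba$ by $-\ba$ if necessary, \eqref{cert} gives $\ba^\top\bx\ge\ba^\top\br\ge M$.

Now let $\bx\in\N^d$. Consider the cone of all $\by\in\R^d$ such that $\ba^\top\by\ge0$ for every $\ba\in[-H,H]^d$ with $\ba^\top\bx\ge0$. It contains $\bx$ and lies in the nonnegative orthant. Moreover, no $\ba\in[-H,H]^d$ takes both a positive and a negative value on it. By Proposition~\ref{affine}(i) and Carath\'eodory's theorem, $\bx$ is a nonnegative combination of linearly independent integer vectors of this cone, each of norm at most $P$. These vectors have a nonzero maximal minor. A nonzero term of that minor assigns distinct coordinates to the vectors so that each vector is positive in its own coordinate. We can therefore write
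\[ \bx=\sum_{i\in I}\mu_i\bp_i \]
with $I\subseteq[1,d]$, real numbers $\mu_i\ge0$, and $\bp_i$ of type $i$.

Let $J=\{i\in I\mid\mu_i\ge M\}$, let $\lambda_i=\lfloor\mu_i/M\rfloor-1$ for $i\in J$, and put $\br=\bx-M\sum_{i\in J}\lambda_i\bp_i$. This integer vector equals $\sum_{i\in I}\mu_i'\bp_i$, where $0\le\mu'_i<2M$ for all $i$ and $\mu_i'\ge M$ for $i\in J$. Hence $\br\in[0,R]^d$. If $\ba^\top\bp_i>0$ for some $i\in J$, then $\ba$ is nonnegative on the cone, and so $\ba^\top\br\ge\mu_i'\ge M$. This proves~\eqref{cert}.
\end{proof}

\paragraph{Packets}
Our machine keeps a vector $\br\in[0,R]^d$ on its tape, initially $\bm0$. Besides the input counters $\bm u=(u_1,\dots,u_d)$, it has counters $z_{i,j,t,\beta}$ for $i,j\in[1,d]$, $t\in[0,\kappa-1]$, and $\beta\in\{0,1\}$. For a direction $\bp$ of type $i$, the \emph{packet} $\langle i,\bp\rangle$ consists of $d\kappa$ tokens: for each pair $(j,t)$, it has one token on $z_{i,j,t,\beta}$, where $\beta$ is bit $t$ of entry $j$ of $\bp-\be_i$. The packet stands for the portion $M\bp$ of the input. This encoding needs two counters per bit, which is why the directions must have polynomial bit length.

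\paragraph{The machine}
In its \emph{first phase}, the machine runs $\mathcal T$ on a copy of $\br$ and sets the flag to the result. If $|\br|=R$, it enters the second phase. Otherwise it tries the input counters in turn until it obtains a token from some $u_j$, increments $r_j$, and repeats.

In the \emph{second phase}, it repeatedly chooses one of the following moves, together with its parameters. A move whose condition fails does nothing.
\begin{description}
\item[Read $j$.] If $r_j<R$, try to take a token from $u_j$, and increment $r_j$ on success.
\item[Unread $j$.] If $r_j>0$, decrement $r_j$ and put a token on $u_j$.
\item[Deposit $\langle i,\bp\rangle$.] If $M\bp\le\br$, subtract $M\bp$ from $\br$ and put the tokens of the packet.
\item[Withdraw $\langle i,\bp\rangle$.] If $\norm{\br+M\bp}\le R$, try to take the tokens of the packet one by one. If all attempts succeed, add $M\bp$ to $\br$. Otherwise, put back the tokens taken.
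\item[Wait $(\bp_i)_{i\in J}$.] If $\br$ and $(\bp_i)_{i\in J}$ satisfy~\eqref{cert}, set the flag to the result of $\mathcal T$ on $\br$. Call a counter \emph{forbidden} if it is used by none of the packets $\langle i,\bp_i\rangle$, $i\in J$. This includes all input counters. Try the forbidden counters in turn until a $\mathsf{take}$ succeeds. Then put that token back and end the move.
\end{description}

\paragraph{Correctness}
A withdrawal may assemble its packet from tokens of several different deposits. This is harmless, because each move preserves the following linear invariants. Between moves, there are $\lambda_1,\dots,\lambda_d\in\N$ with
\begin{align}
z_{i,j,t,0}+z_{i,j,t,1}&=\lambda_i\qquad\text{for all }i,j,t,\label{invone}\\
\bm u+\br+M\sum_{i}\Bigl(\lambda_i\be_i+\sum_{j,t}2^tz_{i,j,t,1}\,\be_j\Bigr)&=\bx.\label{invtwo}
\end{align}

If $|\bx|<R$, the machine remains in the first phase. It can always read the rest of the input, and after evaluating $\br=\bx$ its flag is correct forever. If $|\bx|\ge R$, it can always proceed to the second phase.

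Call a configuration \emph{settled} if the machine is in the loop of a Wait move, has not succeeded in that loop, and all forbidden counters are empty. Then the machine never leaves the loop. We have $\bm u=\bm0$, and \eqref{invone} shows that $\lambda_i=0$ for $i\notin J$. For $i\in J$, it shows that the counters $z_{i,j,t,\beta}$ hold exactly $\lambda_i$ copies of $\langle i,\bp_i\rangle$. By~\eqref{invtwo}, the certificate covers $\bx$. Lemma~\ref{cover} and the uniformity of $S$ imply that the flag is correct.

It remains to reach a settled configuration from any other reachable configuration of the second phase. The current move can be finished. Next, unread all of $\br$. As long as some $\lambda_i$ is positive, \eqref{invone} lets us choose for each $(j,t)$ a bit $\beta$ with $z_{i,j,t,\beta}>0$. These bits define a packet, which we withdraw, and then we unread $\br$ again. This ends with $\bm u=\bx$, $\br=\bm0$, and all other counters empty. Now take a representation $\bx=\br^*+M\sum_{i\in J}\lambda^*_i\bp_i$ from Lemma~\ref{cover}. For each $i\in J$, do the following $\lambda_i^*$ times: read $M\bp_i$ and deposit $\langle i,\bp_i\rangle$. Finally, read $\br^*$ and choose Wait $(\bp_i)_{i\in J}$. This leads to a settled configuration. Hence the machine has the correct output on every input.

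\paragraph{Resources}
By~\eqref{invtwo}, we have $|\bm u|\le|\bx|$ and $\sum_i\lambda_i\le|\bx|/M$. Since $H\ge\max(d,8)$, a packet has $d\kappa\le H^3\le M$ tokens. So there are at most $2|\bx|$ tokens between moves. During a move, the number of tokens does not exceed the larger of its values before and after the move.

In the first phase, $|\br|\le\min(|\bx|,R)$. We compare $|\br|$ with $R$ by multiplying out $R$ and stopping once the product exceeds $|\br|$. In the second phase, $|\bx|\ge R$, all numbers have $\poly(n,d)+O(\log R)$ bits, and \eqref{cert} is checked by enumerating $\ba$. In both phases the space is therefore at most
\[ \poly(n,d,\ell,|\mathcal T|)\cdot\log\bigl(2+\min(|\bx|,R)\bigr), \]
and $\log(2+R)=2^{O(n)}$. The machine has $2d^2\kappa+d$ counters and a control of polynomial size. Lemma~\ref{simulate} now yields Proposition~\ref{compile}. \qed

\section{A conditional lower bound for two blocks}

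We prove Theorem~\ref{sigmatwo}. Let $X\subseteq\{0,1\}^*$ be in $\mathsf{EXP}$. Truth of $\Sigma_2$-sentences is $\mathsf{NEXP}$-hard under polynomial-time many-one reductions~\cite{Gra,Haa}. So from $\bm w\in\{0,1\}^n$ one can compute in polynomial time a sentence $\exists\by\forall\bm z\colon\chi_{\bm w}$ that holds exactly if $\bm w\in X$. Congruences can be removed using universally quantified quotients and remainders. By padding, we may also assume that the numbers of variables, of inequalities, and of bits per coefficient depend only on $n$.

We merge these sentences into one formula with free variables $\bm w$. Write each coefficient as a difference of two natural numbers. A Boolean circuit of polynomial size computes the bits of these numbers from $\bm w$. A second circuit computes the value of $\chi_{\bm w}$ from $\bm w$ and the truth values of the inequalities. Introduce a variable for each gate and each truth value. The product of a variable $y$ with a number given by its bits is evaluated by Horner's rule, with one new variable per bit $\beta$:
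\begin{equation}\label{horner}
(\beta=0\wedge v'=2v)\vee(\beta=1\wedge v'=2v+y).
\end{equation}
This gives a quantifier-free formula $\theta(\bm w,\by,\bm z,\bm v)$ of polynomial size that, for Boolean $\bm w$ and arbitrary $\by,\bm z$, is satisfied exactly by the intended values of the new variables $\bm v$. The $\Sigma_2$-formula
\[ \exists\by\,\forall\bm z\,\forall\bm v\colon\ \theta\to v_{\mathrm{out}}=1 \]
therefore agrees with $X$ on $\{0,1\}^n$.

Suppose it is computed by a protocol of polynomial size. On inputs from $\{0,1\}^n$, this protocol has polynomially many agents. Reachability between its configurations, and hence its output, can be decided in polynomial space. Taking as advice the protocol and the answers for the words with fewer than two ones, we get $\mathsf{EXP}\subseteq\mathsf{PSPACE}/\poly$. By a theorem of Karp and Lipton~\cite{KL}, this implies $\mathsf{PSPACE}=\mathsf{EXP}$. (The entries of the tableau of an exponential-time computation form a language in $\mathsf{EXP}$, and in polynomial space one can search for advice that describes a locally consistent tableau.) \qed

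\section{Exponential lower bounds}

Theorems~\ref{leaderless} and~\ref{full} follow from bounds on the modulus up to which a protocol can count. We adapt the pumping arguments that Czerner, Esparza, and Leroux~\cite{CEL} and Leroux~\cite{Ler} developed for thresholds, and we do not claim the method as new. See also~\cite{SLB} for recent state lower bounds.

Fix a protocol with $s$ states and one input state. Let $\mathcal N$ be the Petri net formed by its transitions and one more transition that adds an agent to the input state. Additions can be moved to the start of a run. So a configuration with $|L|+x$ agents is reachable from $L$ in $\mathcal N$ exactly if the protocol reaches it on input $x$. For $F\subseteq Q$, let $\mathcal N|_F$ be the net that ignores all states outside $F$. A \emph{core} is a set $F\subseteq Q$ together with a finite set $G\subseteq\N^F$ such that
\begin{enumerate}
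\item[(a)] $G$ is closed under the steps of $\mathcal N|_F$ and strongly connected by them, and
\item[(b)] for every $K$, some configuration reachable from $L$ restricts to an element of $G$ and has at least $K$ agents in every state outside $F$.
\end{enumerate}

\begin{lemma}\label{pump}
If the protocol has a core $(F,G)$ and computes ``$M$ divides $x$'' on large inputs, then $M\le(3|G|)^{s+1}$.
\end{lemma}

\begin{proof}
Put $\Delta=(3|G|)^{s+1}$ and $\Lambda=(s+1)\Delta|G|$. View $G$ as a graph whose edges are labelled by transitions, and let $Z\subseteq\Z^Q$ be the set of effects of its simple cycles. These vectors have Euclidean length at most $3|G|$. By (a) and (b), there is a run from $L$ that ends with a tour through all vertices of $G$, during which every state outside $F$ holds at least $2\Lambda+2$ agents. Let $D$ be its last configuration.

For every large multiple $x$ of $M$, we can continue from $D$ to a $1$-stable configuration $C_x$ with $|L|+x$ agents. Pass to a subsequence along which $C_x$ tends to infinity on some set $U\subseteq Q$, is constant outside $U$, and $C_x/x$ converges. Removing agents preserves stability. Hence $C_x+\bm\gamma$ is $1$-stable for every $\bm\gamma\in\N^Q$ supported on $U$.

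The difference $C_x-D$ is the effect of a simple path in $G$ plus a sum of elements of $Z$. Since finitely generated cones are closed, the limit of $C_x/x$ lies in the cone generated by $Z$. So the system
\[ \sum_{\bm z\in Z}\theta_{\bm z}\bm z=\sum_{q\in U}\gamma_q\be_q,\qquad\sum_{q\in U}\gamma_q=1 \]
has a nonnegative solution. Take a basic solution and clear denominators by Cramer's rule. By Hadamard's inequality, we get at most $s+1$ simple cycles, with multiplicities at most $\Delta$, whose total effect $\bm\gamma\in\N^Q$ is supported on $U$ and satisfies $1\le|\bm\gamma|\le\Delta$.

These cycles have total length at most $\Lambda$, so they can be inserted into the tour. Thus $D+\bm\gamma$ is reachable, and so is the $1$-stable configuration $C_x+\bm\gamma$. The protocol therefore accepts $x+|\bm\gamma|$. It follows that $M$ divides $|\bm\gamma|$, whence $M\le\Delta$.
\end{proof}

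\paragraph{Proof of Theorem~\ref{leaderless}}
In a leaderless protocol, delete all states that are occupied on no input, along with their transitions. By running several populations side by side, we can put any number of agents into all remaining states at once. So $F=\emptyset$ gives a core with $|G|=1$, and Lemma~\ref{pump} reads $M\le3^{s+1}$.

We use the sets of large period from \cite{Haa} in the variant of \cite[App.~B]{HKMMZ}. Let $\varphi_n(x)$ state that there are $y$ and $b\in[0,2^n-1]$ with $0<x-by<b$. Both $b$ and $by$ are built from $n$ bits by~\eqref{horner}, so $\varphi_n$ is existential and has size $O(n)$. It fails exactly on the multiples of $M=\operatorname{lcm}(1,\dots,2^n-1)$. Nair's bound~\cite{Nai} says that $\operatorname{lcm}(1,\dots,m)\ge2^m$ for $m\ge7$. Exchanging the two outputs of the protocol, we obtain $3^{s+1}\ge2^{2^n-1}$ for $n\ge3$. \qed

\paragraph{Proof of Theorem~\ref{full}}
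Fischer and Rabin~\cite{FR} construct formulas $\mu_n(b,y,z)$ of size $O(n)$ that express $0\le b<2^{2^n}\wedge z=by$. Let $\psi_n(x)$ be a prenex form of
\[ \forall b\colon\ \bigl(b\ge1\wedge\mu_n(b,0,0)\bigr)\to\exists y\colon\mu_n(b,y,x). \]
For $n\ge2$, it defines the multiples of a number $M\ge2^{2^{2^n}-1}$. By an argument of Leroux~\cite{Ler}, every protocol of size $\sigma$ has a core with $|G|\le2^{2^{\poly(\sigma)}}$; we include the proof in Appendix~\ref{cores}. Lemma~\ref{pump} then gives $\poly(\sigma)\ge2^n$. \qed

\begin{thebibliography}{99}
\small
\bibitem{AADFP} D. Angluin, J. Aspnes, Z. Diamadi, M. J. Fischer, R. Peralta. Computation in networks of passively mobile finite-state sensors. \emph{Distributed Comput.} 18, 2006.
\bibitem{AAER} D. Angluin, J. Aspnes, D. Eisenstat, E. Ruppert. The computational power of population protocols. \emph{Distributed Comput.} 20, 2007.
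\bibitem{BEGHJ} M. Blondin, J. Esparza, B. Genest, M. Helfrich, S. Jaax. Succinct population protocols for Presburger arithmetic. STACS 2020.
\bibitem{BEJ} M. Blondin, J. Esparza, S. Jaax. Large flocks of small birds: on the minimal size of population protocols. STACS 2018.
\bibitem{CMS} D. Chistikov, A. Mansutti, M. R. Starchak. Integer linear-exponential programming in NP by quantifier elimination. ICALP 2024.
\bibitem{CGST} W. Cook, A. M. H. Gerards, A. Schrijver, \'E. Tardos. Sensitivity theorems in integer linear programming. \emph{Math. Program.} 34, 1986.
\bibitem{Cze} P. Czerner. Breaking through the $\Omega(n)$-space barrier: population protocols decide double-exponential thresholds. DISC 2024.
\bibitem{CEL} P. Czerner, J. Esparza, J. Leroux. Lower bounds on the state complexity of population protocols. \emph{Distributed Comput.} 36, 2023.
\bibitem{CGHE} P. Czerner, R. Guttenberg, M. Helfrich, J. Esparza. Fast and succinct population protocols for Presburger arithmetic. \emph{J. Comput. Syst. Sci.} 140, 2024.
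\bibitem{FeR} J. Ferrante, C. Rackoff. \emph{The Computational Complexity of Logical Theories}. Springer, 1979.
\bibitem{FR} M. J. Fischer, M. O. Rabin. Super-exponential complexity of Presburger arithmetic. \emph{SIAM--AMS Proc.} 7, 1974.
\bibitem{GGS} L. G\c{a}sieniec, T. Grodzicki, G. Stachowiak. Efficient stable word-RAM simulation by population protocols. arXiv:2611.06178, 2026.
\bibitem{Gra} E. Gr\"adel. Dominoes and the complexity of subclasses of logical theories. \emph{Ann. Pure Appl. Logic} 43, 1989.
\bibitem{Haa} C. Haase. Subclasses of Presburger arithmetic and the weak EXP hierarchy. CSL-LICS 2014.
\bibitem{HKMMZ} C. Haase, S. N. Krishna, K. Madnani, O. S. Mishra, G. Zetzsche. An efficient quantifier elimination procedure for Presburger arithmetic. ICALP 2024. arXiv:2405.01183.
\bibitem{KL} R. M. Karp, R. J. Lipton. Turing machines that take advice. \emph{Enseign. Math.} 28, 1982.
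\bibitem{Ler} J. Leroux. State complexity of protocols with leaders. PODC 2022.
\bibitem{Lip} R. J. Lipton. The reachability problem requires exponential space. Technical Report 62, Yale University, 1976.
\bibitem{Nai} M. Nair. On Chebyshev-type inequalities for primes. \emph{Amer. Math. Monthly} 89, 1982.
\bibitem{Opp} D. C. Oppen. A $2^{2^{2^{pn}}}$ upper bound on the complexity of Presburger arithmetic. \emph{J. Comput. Syst. Sci.} 16, 1978.
\bibitem{Rac} C. Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theor. Comput. Sci.} 6, 1978.
\bibitem{RL} C. R. Reddy, D. W. Loveland. Presburger arithmetic with bounded quantifier alternation. STOC 1978.
\bibitem{SLB} State lower bounds for population protocols. Preprint, arXiv:2612.31162, 2026.
\bibitem{VSS} K. N. Verma, H. Seidl, T. Schwentick. On the complexity of equational Horn clauses. CADE 2005.
\bibitem{Wei} V. Weispfenning. The complexity of almost linear Diophantine problems. \emph{J. Symb. Comput.} 10, 1990.
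\end{thebibliography}

\appendix
\section{Small cores}\label{cores}

The following argument is due to Leroux~\cite{Ler} and uses Rackoff's technique~\cite{Rac}.

\begin{lemma}
Every protocol with $s\ge2$ states and one input state has a core with $|G|\le(2+|L|)^{s^{O(s^2)}}$.
\end{lemma}

\begin{proof}
Call a pair $(F,C)$ \emph{$B$-bounded} if $C$ is reachable from $L$ in $\mathcal N$, $\norm C\le B$, and the set $G$ of vectors reachable from $C|_F$ in $\mathcal N|_F$ is strongly connected and has at most $B$ elements. The pair $(\emptyset,L)$ is $(2+|L|)$-bounded. Given a $B$-bounded pair with $B\ge2$, we show that either $(F,G)$ is a core, or there is a $B^{s^{O(s)}}$-bounded pair with a strictly larger set $F$. The latter can happen at most $s$ times, so the lemma follows.

Define $\ell_0=B$, and for $j\ge1$ put $\tau_j=B+2+2\ell_{j-1}$ and $\ell_j=\ell_{j-1}+B\tau_j^j$. We build a sequence of transitions from $C$. We maintain a set $X$, initially $Q\setminus F$, and work in $\mathcal N|_{F\cup X}$. With $j=|X|$, there are three cases.
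\begin{enumerate}
\item If $j\ge1$ and we can reach a vector in which some state of $X$ holds at least $\tau_j$ agents, follow a shortest path to such a vector. It has at most $B\tau_j^j$ steps. Remove that state from $X$ and continue.
\item If $j\ge1$ and there is no such vector, then at most $B\tau_j^j$ vectors are reachable. Follow a shortest path into a bottom strongly connected component and stop.
\item If $j=0$, return to $C|_F$ in at most $B$ steps and stop.
\end{enumerate}
A state removed when $|X|=j$ holds at least $\tau_j$ agents at that moment, and at most $\ell_{j-1}$ steps follow. It therefore keeps at least $B+2$ agents. So the whole sequence is a run of $\mathcal N$, of length at most $\ell_s$. Let $C'$ be its last configuration.

If we stop in case~3, then $C'$ agrees with $C$ on $F$ and is strictly larger on all other states. Repeating the run shows that $(F,G)$ is a core. If we stop in case~2, then $(F\cup X,C')$ is $(B+2\ell_s)$-bounded. Since $\ell_j\le\ell_{j-1}^{O(s)}$, we have $B+2\ell_s\le B^{s^{O(s)}}$.
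\end{proof}

\end{document}
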